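\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, tikz, hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[A short proof of the triangulation theorem]{A short proof of the triangulation theorem for metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C45. Secondary 52A10}

\begin{abstract}
We give a short proof of the theorem of Creutz--Romney that every length surface can be cut into small, non-degenerate, boundary convex triangles. The pieces are built one at a time as hulls of least perimeter. A cut inequality from graph theory shows that removing a new piece from the earlier ones does not destroy their convexity.
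\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
To compare a singular surface with polyhedral ones, one first cuts it into small convex geodesic triangles. Alexandrov and Zalgaller did this for surfaces of bounded curvature \cite[Thm.~III.2]{AZ}. Creutz and Romney \cite{CR} removed the curvature hypothesis, and also corrected the treatment of geodesics that meet in complicated sets. Their theorem has been applied to polyhedral approximation and uniformization \cite{NR1} and to surfaces with an upper curvature bound \cite{CHRT}. The version for non-length surfaces in \cite[Sec.~4]{NR2} modifies the same argument, and we know of no other proof.

In this paper we give a simpler proof of the theorem in its general form \cite[Thm.~1.2]{CR}.

\begin{thm}\label{thm:main}
Let $X$ be a length space homeomorphic to a surface whose boundary components, if any, are piecewise geodesic. For each $\varepsilon>0$ there is a locally finite family of non-overlapping triangles that covers $X$ and whose members $T$ have the following properties.
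\begin{enumerate}[label=(\roman*)]
\item $T$ is boundary convex, and in particular convex.
\item $\diam(T)\le\varepsilon$.
\item $T$ is non-degenerate.
\item Every point of $\partial T\setminus\partial X$ is a transit point.
\end{enumerate}
\end{thm}

The terms have the same meaning as in \cite{CR} and are recalled in Section~\ref{sec:prelim}. As there, neighbouring triangles need not share whole sides. If $X$ is compact, then the family is finite, which gives \cite[Thm.~1.1]{CR}.

The proofs in \cite{AZ} and \cite{CR} first cover $X$ by convex polygons and then remove the overlaps, which is the delicate part. We keep the pieces non-overlapping from the start. Suppose that some convex pieces have been built and that we want to cover one more set $D$ of small perimeter. Let $S$ be the part of $D$ that is still uncovered, and let $H$ be a set of least perimeter containing $S$. We add $H$ as a new piece and \emph{remove it from all the earlier ones}. The components of what remains are again convex, by the inequality
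\[
\per(E\setminus H)+\per(H\setminus E)\le\per(E)+\per(H).
\]
This step replaces the intersection lemma and the two lemmas on overlaps in \cite[Lems.~3.2, 5.6, 5.7]{CR}. It also makes absolute convexity, Zorn's lemma and systems of geodesics without superfluous intersections unnecessary. For (iii) we give a shorter argument that needs no topmost or bottommost geodesics and no limits of curves.

\subsection{Organization and outline of proof}
Section~\ref{sec:prelim} introduces the geodesic graphs on which perimeter is measured. In Section~\ref{sec:tight} we construct hulls and study \emph{tight} regions, those that cannot be fenced in at a cost below their perimeter. Section~\ref{sec:proof} contains the construction just described and reduces Theorem~\ref{thm:main} to a statement about bigons, which is proved in Section~\ref{sec:bigons}.

No result of \cite{AZ} or \cite{CR} is assumed, but several ideas come from these sources. Shortest enclosing curves are used in \cite[Lem.~III.4]{AZ} and \cite[Lem.~5.4]{CR}. The fan in Lemma~\ref{lem:fan} is that of \cite[Lem.~5.2]{CR}. Lemmas~\ref{lem:insert}, \ref{lem:cut} and~\ref{lem:triangles} are versions of \cite[Lems.~4.3, 3.3, 5.8]{CR}, the last two of which go back to \cite{AZ}. The plan of cutting a hypothetical indecomposable bigon repeatedly, and the observations (B1)--(B3) below, are from \cite[Sec.~6]{CR}; (B1) originates in \cite[Lem.~III.7]{AZ}. Tight regions are analogues of the minimizing hulls of Huisken--Ilmanen \cite{HI}. The displayed inequality is known as posimodularity \cite{NI}, and uncrossing minimum cuts by such inequalities is a standard technique in combinatorial optimization \cite{DJPSY,CQ}.

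\section{Preliminaries}\label{sec:prelim}

\subsection{Metric geometry}
From now on, $(X,d)$ and $\varepsilon$ are as in Theorem~\ref{thm:main}. We write $B(x,\rho)$ for open balls, $\ell$ for length, $*$ for concatenation and $\bar\gamma$ for the reverse of a curve $\gamma$. A \emph{geodesic} is a curve whose length is the distance between its endpoints. A curve is \emph{piecewise geodesic} if each compact part of it is a concatenation of finitely many geodesics.

We use two standard facts \cite[Ch.~2]{BBI}. The first is the Arzel\`a--Ascoli theorem: in a compact space, curves of bounded length subconverge uniformly after reparametrization, and length is lower semicontinuous under this convergence. Hence, if $B(x,2\rho)$ has compact closure, then any two points of $B(x,\rho)$ are joined by a geodesic, and all such geodesics lie in $B(x,2\rho)$. The second is that the Hausdorff $1$-measure of the image of a curve is at most its length, with equality for arcs.

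A \emph{transit point} is an interior point of a geodesic. Call a point \emph{admissible} if it is a transit point or lies in $\partial X$. Since nearby points are joined by geodesics, admissible points are dense. A geodesic with admissible endpoints consists of admissible points.

\subsection{Disks and polygons}
A \emph{disk} is a subset $K\subset X$ homeomorphic to the closed unit disk. Its manifold boundary and interior are denoted by $\partial K$ and $K^\circ$. Disks are \emph{non-overlapping} if their interiors are disjoint. A \emph{polygon} is a disk whose boundary has been divided into finitely many geodesics, its \emph{sides}. It is a \emph{triangle} if it has at most three sides and a \emph{bigon} if it has two. A triangle is \emph{non-degenerate} if it has three sides whose lengths satisfy the strict triangle inequalities. Any other triangle can be regarded as a bigon. A set is \emph{convex} if any two of its points are joined by a geodesic lying in it.

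\begin{defi}[{\cite[Def.~3.1]{CR}}]\label{def:bc}
A disk $K$ is \emph{boundary convex} if it lies in a disk $U$ such that
\begin{enumerate}
\item $d(K,\partial U\setminus\partial X)>4\,\ell(\partial K)$,
\item $\diam(U)\le\diam(X)/3$, and
\item no subarc of $\partial K$ is path homotopic within $U\setminus K^\circ$ to a shorter curve.
\end{enumerate}
\end{defi}

\subsection{Nets and regions}
A \emph{net} is a locally finite graph $\Gamma\subset X$ with geodesic edges that contains $\partial X$ and consists of admissible points. We subdivide edges whenever convenient. By hypothesis, $\partial X$ is a net. By the Schoenflies theorem, a net looks locally like a finite union of rays in a plane or half-plane. In particular, an edge has two sides, or only one if it lies in $\partial X$.

The \emph{faces} of $\Gamma$ are the components of $X\setminus\Gamma$. A \emph{region} of $\Gamma$ is a compact set that is the union of the closures of finitely many faces. It is then also a region of every larger net. For regions of a common net, the operations $\cup$, $\cap$ and $\setminus$ are always performed on the sets of faces. Two regions are \emph{non-overlapping} if they have no face in common.

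The \emph{boundary} $\partial E$ of a region $E$ is the union of the edges that have exactly one side in $E$. The set $E^\circ=E\setminus\partial E$ is open and has finitely many components. For disks, this agrees with the earlier notation. Every vertex has even degree in $\partial E$, so $\partial E$ splits into Jordan curves without common edges. The \emph{perimeter} $\per(E)$ is the total length of $\partial E$. Regions $E,F$ of a common net satisfy
\begin{align}
\per(E\cap F)+\per(E\cup F)&\le\per(E)+\per(F),\label{eq:sub}\\
\per(E\setminus F)+\per(F\setminus E)&\le\per(E)+\per(F).\label{eq:posi}
\end{align}
Indeed, in both cases an edge that is counted on the left lies in $\partial E\cup\partial F$, and an edge that is counted twice lies in $\partial E\cap\partial F$.

The following lemma is all we need to know about intersections of geodesics.

\begin{lemm}\label{lem:insert}
Let $\Gamma$ be a net, and let $Z$ be $X$, or a region of $\Gamma$, or the set $X\setminus S^\circ$ for a region $S$ of $\Gamma$. If $\gamma\subset Z$ is a geodesic with admissible endpoints, then there is a geodesic $\gamma'\subset Z$ with the same endpoints such that $\Gamma\cup\gamma'$ is a net.
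\end{lemm}

\begin{proof}
Call an edge \emph{usable} if it lies in $Z$. The other edges meet $Z$ at most in their endpoints. Suppose that a usable edge $e$ meets the interior of $\gamma$. Replace the part of $\gamma$ between its first and last points on $e$ by the corresponding part of $e$. This does not change the length. The interiors of the two remaining subarcs of $\gamma$ miss $e$, and we treat each of these subarcs in the same way. The number of usable edges meeting the interior of the subarc drops at each step, so the process ends. The resulting geodesic $\gamma'\subset Z$ consists of finitely many parts of edges and finitely many arcs that meet $\Gamma$ in finite sets.
\end{proof}

\section{Tight regions and boundary convexity}\label{sec:tight}

\subsection{Charts and fences}
Let $x\in X$, and let $U$ be a disk neighbourhood of $x$ with $\diam(U)\le\min\{\varepsilon,\diam(X)/3\}$. Identify $U$ topologically with the closed unit disk in the plane. A closed curve in $U$ \emph{encloses} a point if it misses the point and has non-zero winding number about it. Choose $\rho>0$ with $B(x,7\rho)\subset U$. Then choose $\delta\in(0,\rho]$ so that
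\begin{equation}\label{eq:delta}
\parbox{0.82\textwidth}{every closed curve in $U$ of length at most $\delta$, together with the points it encloses, forms a set of diameter less than $\rho$.}
\end{equation}
This is possible because enclosed points lie in the Euclidean convex hull of the curve, and the identification is uniformly continuous in both directions. We call $(U,\rho,\delta)$ a \emph{chart} at $x$. The definitions below refer to a chart, and a subregion of a given region is always considered in the same chart.

We record two facts of plane topology.
\begin{enumerate}[label=(P\arabic*)]
\item Consider finitely many closed curves in $U$ that lie in a net. The faces enclosed by at least one of them form a region whose boundary lies on the curves. Its perimeter is therefore at most their total length.
\item Let $E\subset U$ be a region, and split $\partial E$ into Jordan curves. Then $E$ consists of the faces enclosed by an odd number of these curves. In particular, $\partial E$ determines $E$.
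\end{enumerate}
The first holds because winding numbers are locally constant off the curves. For the second, note that both the parity and membership in $E$ change exactly when one crosses an edge of $\partial E$.

A \emph{fence} of a region $S\subset U$ is a finite family of closed curves in $U\setminus S^\circ$ such that each point of $S^\circ$ is enclosed by one of them. Let $\lambda(S)$ be the infimum of the total lengths of the fences of $S$. It does not depend on the net, and it is monotone in $S$. By (P2),
\begin{equation}\label{eq:lambda}
\lambda(S)\le\per(E)\qquad\text{for every region $E$ with }S\subset E\subset U.
\end{equation}

\begin{defi}
A region $S$ is \emph{small} if $S\subset B(x,3\rho)$ and $\lambda(S)\le\delta$. It is \emph{tight} if it is small and $\per(S)=\lambda(S)$. A \emph{tight polygon} is a polygon that is a tight region of some net.
\end{defi}

\begin{lemm}\label{lem:convex}
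A tight polygon $K$ is boundary convex and convex. Moreover, $\diam(K)\le\varepsilon$, and $\partial K\setminus\partial X$ consists of transit points.
\end{lemm}

\begin{proof}
The last two claims hold because $K\subset U$ and $\partial K$ lies in a net. Since $\partial U\setminus\partial X$ misses $B(x,7\rho)$, we have $d(K,\partial U\setminus\partial X)>4\rho\ge4\,\ell(\partial K)$. Replacing a subarc of $\partial K$ by a curve path homotopic to it in $U\setminus K^\circ$ produces a fence of $K$, and so cannot decrease length. Thus $K$ is boundary convex.

Any two points of $K$ are joined by a geodesic in $B(x,6\rho)\subset U$. Let $\eta$ be one of its excursions outside $K$. The ends of $\eta$ divide $\partial K$ into two arcs $\beta,\beta'$. Closing up $\eta$ by these arcs gives two curves whose winding numbers about $K^\circ$ differ by one. One of them, say the one using $\beta'$, is therefore a fence, and so $\ell(\beta)\le\ell(\eta)$. Parametrize the geodesic by arc length, and replace every excursion $\eta$ by its arc $\beta$, run at constant speed. The result is $1$-Lipschitz, and hence is a geodesic in $K$.
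\end{proof}

\subsection{Existence of hulls}

\begin{lemm}\label{lem:hull}
Let $S$ be a small region of a net $\Gamma$. Then some net containing $\Gamma$ has a region $H$ with $S\subset H\subset U$ and $\per(H)=\lambda(S)$. If $S\subset B(x,2\rho)$, then $H$ can be taken to be tight.
\end{lemm}

We call such a region $H$ a \emph{hull} of $S$. The proof takes a shortest fence and straightens it into a net.

\begin{proof}
Pick points $p_1,\dots,p_m$, one in each component of $S^\circ$. A family of closed curves in $U\setminus S^\circ$ is a fence exactly when each $p_j$ is enclosed by one of them, so $m$ curves always suffice. Winding numbers about the $p_j$ are unchanged by uniformly small perturbations. Hence the Arzel\`a--Ascoli theorem gives a fence of total length $\lambda(S)$. We may assume that each of its curves encloses some $p_j$. By \eqref{eq:delta}, it then lies in $B(x,4\rho)$. Consequently, every sufficiently small perturbation of this fence within $X\setminus S^\circ$ is again a fence.

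All points of the fence are admissible. Those in $S$ lie on $\partial S\subset\Gamma$. Around any other point, a short subarc of the fence can be replaced by a geodesic missing $S$. By minimality, that subarc is itself a geodesic.

Next, each $y\in X\setminus S^\circ$ is joined to every sufficiently close $y'\in X\setminus S^\circ$ by a geodesic in $X\setminus S^\circ$. To see this, take any geodesic from $y$ to $y'$. If it misses $\partial S$, we are done. Otherwise, since $y'$ is close to $y$, its last point on $\partial S$ lies on an edge of $\partial S$ containing $y$. We reach that point along the edge instead.

It follows that each curve of the fence can be divided into finitely many arbitrarily short arcs, each having its endpoints joined by a geodesic in $X\setminus S^\circ$. Indeed, consider the supremum of the parameters up to which such a division exists. By the previous paragraph, a division exists up to the supremum, and it can be continued unless the curve ends there.

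Replace these arcs one at a time by geodesics from Lemma~\ref{lem:insert}, with $Z=X\setminus S^\circ$. If the arcs are short enough, we obtain a fence of length at most $\lambda(S)$ that lies in a net containing $\Gamma$, and each of its curves still encloses some $p_j$. Let $H$ be the region it encloses. Then $S\subset H\subset U$, and $\per(H)=\lambda(S)$ by (P1) and \eqref{eq:lambda}. Since $\lambda(S)\le\lambda(H)\le\per(H)$, also $\per(H)=\lambda(H)$. Finally, if $S\subset B(x,2\rho)$, then $H\subset B(x,3\rho)$ by \eqref{eq:delta}.
\end{proof}

\subsection{Operations that preserve tightness}
We begin with a test for tightness, from which the three lemmas after it follow quickly.

\begin{lemm}\label{lem:test}
Let $Q\subset K$ be regions of a net $\Gamma$, with $K$ tight. Suppose that $\per(Q)\le\per(E)$ for every region $E$, of any net containing $\Gamma$, with $Q\subset E\subset K$. Then $Q$ is tight.
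\end{lemm}

\begin{proof}
The region $Q$ is small, so it has a hull $H$. By \eqref{eq:lambda}, we have $\per(H\cup K)\ge\lambda(K)=\per(K)$. Hence \eqref{eq:sub} gives $\per(H\cap K)\le\per(H)$. Taking $E=H\cap K$, we get $\per(Q)\le\per(H)=\lambda(Q)$.
\end{proof}

The next lemma is the key to the proof. In it, $S$ and $K$ may belong to different charts.

\begin{lemm}\label{lem:bite}
Let $S,H,K$ be regions of a common net. Suppose that $H$ is a hull of $S$, and that $K$ is tight and does not overlap $S$. Then $K\setminus H$ is tight.
\end{lemm}

\begin{proof}
Let $K\setminus H\subset E\subset K$. Then $E\setminus H=K\setminus H$ and $S\subset H\setminus E$. The inclusion gives $\per(H\setminus E)\ge\lambda(S)=\per(H)$. So $\per(K\setminus H)\le\per(E)$ by \eqref{eq:posi}, and Lemma~\ref{lem:test} applies.
\end{proof}

\begin{lemm}\label{lem:split}
Every tight region $K$ is a union of finitely many non-overlapping tight polygons.
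\end{lemm}

\begin{proof}
Split $\partial K$ into Jordan curves. Let $Q_1,\dots,Q_k\subset U$ be the polygons they bound, and let $Q$ be their union. Then $\partial Q\subset\partial K$ by (P1), and $K\subset Q$ by (P2). Since $\per(Q)\ge\lambda(K)=\per(K)$, we get $\partial Q=\partial K$, and so $Q=K$. Thus the sets $Q_i^\circ$ miss $\partial K$. They are therefore distinct components of its complement, and the $Q_i$ do not overlap. If $Q_i\subset E\subset K$, then $K$ is the union of $E$ and the other $Q_j$, so
\[
\sum_j\per(Q_j)=\per(K)\le\per(E)+\sum_{j\ne i}\per(Q_j).
\]
By Lemma~\ref{lem:test}, $Q_i$ is tight.
\end{proof}

\begin{lemm}\label{lem:cut}
Let $Q\subset K$ be polygons whose boundaries lie in a common net, with $K$ tight. If $\partial Q$ consists of an arc $\beta\subset\partial K$ and a geodesic $\alpha$, then $Q$ is tight.
\end{lemm}

\begin{proof}
If $Q\subset E\subset K$, then $\beta\subset\partial E$. After the edges of $\beta$ are deleted from $\partial E$, the ends of $\beta$ are the only vertices of odd degree. So the remaining edges contain a path joining them. Hence $\per(E)\ge\ell(\beta)+\ell(\alpha)=\per(Q)$, and Lemma~\ref{lem:test} applies.
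\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Covering by regions of small perimeter}

\begin{lemm}\label{lem:fan}
Let $(U,\rho,\delta)$ be a chart at $x$. There is an open neighbourhood $V\subset U$ of $x$ with the following property. Every net can be enlarged to a net having finitely many regions in $B(x,2\rho)$, each of perimeter at most $\delta$, that cover $V$.
\end{lemm}

\begin{proof}
Let $W\subset B(x,\delta/6)$ be a closed coordinate disk about $x$, or a half-disk if $x\in\partial X$, so that $\partial W\cap\partial X$ is empty or an arc. Let $V\subset W$ be a ball about $x$ at positive distance from $\partial W\setminus\partial X$.

Let a net be given. Divide the closure of $\partial W\setminus\partial X$ into short arcs, and move the division points that are not on $\partial X$ slightly to make them admissible. Join consecutive points by geodesics, adding each to the net by Lemma~\ref{lem:insert}. Together with $\partial W\cap\partial X$, these form a closed curve $c=e_1*\dots*e_k$ in the enlarged net, where each $e_i$ is a geodesic. If the approximation is fine enough, then $c$ lies in $B(x,\delta/6)$, and the linear homotopy in $U$ from $\partial W$ to $c$ misses $V\setminus\partial X$. Thus $c$ encloses every point of $V\setminus\partial X$.

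Using Lemma~\ref{lem:insert} again, add geodesics $g_i$ from the initial point of $c$ to the final point of $e_i$, where $g_0$ and $g_k$ are constant. The closed curves $c_i=g_{i-1}*e_i*\bar g_i$ lie in $U$ and have length at most $\delta$. By (P1) and \eqref{eq:delta}, the region $D_i$ enclosed by $c_i$ has perimeter at most $\delta$ and lies in $B(x,2\rho)$. The winding numbers of the $c_i$ add up to that of $c$. Hence the $D_i$ cover all points of $V$ that are not on the net. Being compact, they cover $V$.
\end{proof}

\subsection{Covering by non-overlapping tight polygons}

\begin{prop}\label{prop:cover}
The space $X$ is covered by a locally finite family of non-overlapping tight polygons.
\end{prop}

\begin{proof}
Choose a finite or infinite sequence of charts $(U_n,\rho_n,\delta_n)$ such that the $U_n$ form a locally finite family and the sets $V_n$ from Lemma~\ref{lem:fan} cover $X$. To do so, exhaust $X$ by compact sets $A_j\subset\operatorname{int}A_{j+1}$ with $A_0=A_1=\emptyset$. For each $j\ge1$, cover $A_{j+1}\setminus\operatorname{int}A_j$ by finitely many sets $V$ whose charts miss $A_{j-1}$.

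We maintain a net and a finite family $\mathcal K$ of non-overlapping tight regions of it, starting with $\partial X$ and the empty family. At stage $n$, enlarge the net by Lemma~\ref{lem:fan} to obtain regions $D_1,\dots,D_k$ covering $V_n$. For $i=1,\dots,k$ in turn, put
\[
S=D_i\setminus\bigcup\mathcal K.
\]
Then $\lambda(S)\le\per(D_i)\le\delta_n$. By Lemma~\ref{lem:hull}, after a further enlargement of the net, $S$ has a tight hull $H\subset U_n$. Replace every $K\in\mathcal K$ by $K\setminus H$, and add $H$ to $\mathcal K$. The members of the new family are non-overlapping, and they are tight by Lemma~\ref{lem:bite}. They cover $D_i$ and everything that was covered before.

A member created at stage $n$ stays inside $U_n$. It can change at stage $m$ only if $U_m$ meets $U_n$, so it changes only finitely often. The final versions of the members thus form a locally finite family of non-overlapping tight regions. Each point of $X$ is covered from some stage on, and only finitely many members ever contain it, so the final versions cover $X$. Now apply Lemma~\ref{lem:split}.
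\end{proof}

\subsection{Cutting polygons into triangles}

\begin{lemm}\label{lem:triangles}
Every tight polygon $K$ is a union of finitely many non-overlapping tight triangles.
\end{lemm}

\begin{proof}
We use induction on the number $n$ of sides. Let $n\ge4$, and choose two non-adjacent vertices. By Lemmas~\ref{lem:convex} and~\ref{lem:insert}, they are joined by a geodesic $\gamma\subset K$ that can be added to the net. Each of the finitely many components $\beta$ of $\partial K\setminus\gamma$, together with the subarc of $\gamma$ between its ends, bounds a polygon $Q_\beta\subset K$.

These polygons decompose $K$. Indeed, the rest of $\gamma$ leads to $\partial K$ without meeting $\partial Q_\beta$, so the $Q_\beta^\circ$ are distinct components of $K^\circ\setminus\gamma$. The sum modulo $2$ of the curves $\partial Q_\beta$ differs from $\partial K$ by a subgraph of the arc $\gamma$ with even degrees, which must be empty. So the $Q_\beta$ cover $K$ by (P2).

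Each $Q_\beta$ is tight by Lemma~\ref{lem:cut}. It has at most $n-1$ sides, because $\beta$ contains at most $n-3$ vertices of $K$.
\end{proof}

Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:cover}, Lemma~\ref{lem:triangles}, Proposition~\ref{prop:nondeg} below and Lemma~\ref{lem:convex}.

\begin{rem}
The charts can be chosen subordinate to any open cover of $X$, and then so are the triangles. This gives the local diameter bounds of \cite[Rem.~5.5]{CR} as well.
\end{rem}

\section{Cutting bigons into non-degenerate triangles}\label{sec:bigons}

\begin{prop}\label{prop:nondeg}
Every tight triangle is a union of finitely many non-overlapping, non-degenerate tight triangles.
\end{prop}

Call a tight bigon \emph{bad} if it has no such decomposition. We must show that there are no bad bigons.

\subsection{Crosscuts and rungs}
Let $B$ be a bad bigon. Parametrize its left and right sides $L,R\colon[0,a]\to B$ by arc length, from the bottom vertex $b$ to the top vertex $t$. We call $d(b,\cdot)$ the \emph{height}; on the sides it equals the parameter.

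\begin{enumerate}[label=(B\arabic*)]
\item \emph{No geodesic contained in $\partial B$ has $b$ or $t$ as an interior point.}
\end{enumerate}
If one passed through $b$, say, then for small $s>0$ the points $L(s),R(s),t$ would divide $\partial B$ into geodesics of lengths $2s$, $a-s$ and $a-s$. So $B$ itself would be a non-degenerate triangle.

A \emph{crosscut} is a geodesic $\gamma\subset B$ from $L(l)$ to $R(r)$, with $0<l,r<a$, that meets $\partial B$ only in its endpoints. It divides $B$ into a \emph{lower part} and an \emph{upper part}. Both are tight triangles, by Lemma~\ref{lem:cut} applied in the net $\partial X\cup\partial B\cup\gamma$.

\begin{enumerate}[label=(B\arabic*),start=2]
\item \emph{Every crosscut has length $|l-r|$.}
\end{enumerate}
Indeed, $|l-r|\le\ell(\gamma)<\min\{l+r,\,2a-l-r\}$ by (B1). If the first inequality were also strict, both parts would be non-degenerate.

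So the height changes at unit speed along a crosscut. We say that $\gamma$ \emph{rises} if $l<r$ and \emph{falls} if $l>r$. Both parts are bigons, and at least one of them is bad. For example, if $\gamma$ rises, then the lower part has sides $L|_{[0,l]}*\gamma$ and $R|_{[0,r]}$, and the upper part has sides $L|_{[l,a]}$ and $\gamma*R|_{[r,a]}$. On the boundary of either part, its own height differs from the height in $B$ by a constant.

\begin{enumerate}[label=(B\arabic*),start=3]
\item \emph{If a geodesic descends $L$ for a positive distance and then follows a rising crosscut, the lower part is bad. If it climbs $L$ for a positive distance and then follows a falling crosscut, the upper part is bad.}
\end{enumerate}
In each case the other part violates (B1) at its vertex $L(l)$, and so is not bad.

A crosscut from $p$ to $z$ is a \emph{rung} if $d(p,y)+d(y,z)>d(p,z)$ for all $y\in\partial B\setminus\{p,z\}$.

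\begin{lemm}\label{lem:rung}
In a bad bigon, any two points $L(s)$ and $R(u)$ with $0<s,u<a$ are joined by a geodesic that runs along $L$, then along a rung, and then along $R$. The first and last of these pieces may be constant.
\end{lemm}

\begin{proof}
The pairs $(l,r)\in[0,a]^2$ with
\[
|s-l|+d(L(l),R(r))+|r-u|=d(L(s),R(u))
\]
form a compact set containing $(s,u)$. Choose one that minimizes $d(L(l),R(r))$, and put $p=L(l)$ and $z=R(r)$. Suppose that $d(p,y)+d(y,z)=d(p,z)$. If $y$ lies on $L$, then $y=p$, since otherwise replacing $p$ by $y$ would give a better pair. Likewise, if $y$ lies on $R$, then $y=z$. In particular, if $p$ or $z$ were a vertex of $B$, then $p=z$, and the displayed equality would contradict (B1). Hence any geodesic in $B$ from $p$ to $z$ is a rung. One exists by Lemma~\ref{lem:convex}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nondeg}}
The next lemma produces both rising and falling rungs below a given one. We will obtain a contradiction by making two of them cross.

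\begin{lemm}\label{lem:turn}
Let $\gamma$ be a rising rung of a bad bigon $B$, from $p$ to $z$, whose lower part $B'$ is bad. Let $q\in\gamma\setminus\{z\}$. Then $B'$ has rungs $\tau$, with right endpoint arbitrarily close to $z$, such that the following holds.
\begin{enumerate}[label=(\alph*)]
\item If $q=p$, then $\tau$ rises, and some geodesic from $q$ descends $L$ for a positive distance and then follows $\tau$.
\item If $q\ne p$, then $\tau$ falls, and some geodesic from $q$ climbs $\gamma$ for a positive distance and then follows $\tau$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $L'$ be the left side of $B'$. Write $p=L'(l)$, $q=L'(s)$ and $z=R(r)$, so that $l\le s<r$. We have
\begin{equation}\label{eq:rung}
d(L'(v),R(w))>w-v\qquad\text{whenever }l\le v\le r\text{ and }w<r.
\end{equation}
Otherwise $d(p,R(w))+d(R(w),z)\le r-l=d(p,z)$, and $\gamma$ would not be a rung.

For $0<u<r$, apply Lemma~\ref{lem:rung} in $B'$ to $q$ and $R(u)$. Let $\tau$ be the rung obtained, running from $L'(v)$ to $R(w)$. Now let $u\to r$. The length of the geodesic tends to $d(q,z)=r-s$. Any limit point $w_0$ of $w$ therefore satisfies $d(q,R(w_0))+(r-w_0)=r-s$, so $w_0=r$ by \eqref{eq:rung}. Thus $w\to r$, and we may assume that $w>s$.

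Suppose that $\tau$ falls. Then $v>w>s$, so the geodesic climbs $\gamma$ and then follows $\tau$. If $q=p$, these two pieces form a crosscut of $B$ of length $(v-l)+(v-w)>w-l$, contrary to (B2). So $q\ne p$.

Suppose that $\tau$ rises. Then its length is $w-v$, so $v<l$ by \eqref{eq:rung}. The geodesic descends $L'$ to $L'(v)$ and then follows $\tau$. Its length exceeds $(s-l)+(w-l)$, which tends to $(r-s)+2(s-l)$. For $u$ close to $r$, this is possible only if $s=l$, that is, $q=p$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.5,yscale=.85]
\fill[gray!15] (-1.5,4.5)--(0,6)--(0,3)--cycle;
\draw[thick] (0,0)--(-3,3)--(0,6)--cycle;
\draw[blue,thick] (-1.5,4.5)--(0,3);
\draw[red,thick] (-2.6,2.6)--(0,5.2);
\draw[line width=2pt] (-1.1,4.1)--(-.4,4.8)--(0,4.4);
\node[below] at (0,0) {$b$};
\node[left] at (-3,3) {$p$};
\node[above] at (0,6) {$z$};
\node[right] at (0,5.2) {$z'$};
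\node[below] at (-1.1,4.03) {$q$};
\node at (-1.75,1.35) {$L$};
\node[right] at (0,1.8) {$R$};
\node at (-2.35,4.05) {$\gamma$};
\node[blue] at (-.6,3.25) {$\sigma$};
\node[red] at (-1.75,3.1) {$\tau$};
\node at (-.28,4.35) {$\kappa$};
\end{tikzpicture}
\caption{The bigon $B'$, with $\Delta$ shaded. The bold geodesic is a crosscut of $\Delta$ that first climbs and then falls.}
\label{fig:bigon}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:nondeg}]
Suppose that $B$ is a bad bigon. Apply Lemma~\ref{lem:rung} with $s=u=a/2$, and let $\gamma$ be the resulting rung, from $p=L(l)$ to $z=R(r)$. Since $l\ne r$, we may interchange $b$ and $t$ if necessary so that $\min\{l,r\}<a/2$. We may then interchange $L$ and $R$ so that $l<r$. By (B3), the lower part $B'$ of $\gamma$ is bad.

We now choose two rungs of $B'$; see Figure~\ref{fig:bigon}. Lemma~\ref{lem:turn}(b) gives a falling rung $\sigma$ that starts above $p$. By (B3), its upper part $\Delta\subset B'$ is bad. Lemma~\ref{lem:turn}(a) gives a rising rung $\tau$ that starts below $p$ and ends at a point $z'$ of $R$ above the end of $\sigma$. By (B3), its lower part $B''\subset B'$ is bad.

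The rung $\tau$ starts outside $\Delta$ and ends in $\Delta\setminus\sigma$, so it meets $\sigma$. Let $q$ be its last point on $\sigma$. This is an interior point of both rungs. Apply Lemma~\ref{lem:turn}(b) to $B'$, $\tau$ and $q$. We get a geodesic that climbs $\tau$ from $q$ and then follows a falling rung $\kappa$ of $B''$, ending as close to $z'$ as we wish. The length of $\kappa$ is at most the difference in height between $z'$ and its right endpoint. So we can arrange that all of $\kappa$ is close to $z'$, and hence lies in $\Delta\setminus\sigma$.

This geodesic meets $\sigma$ only in its initial point, and it meets $\partial B'$ only in its final point. It is therefore a crosscut of $\Delta$. But it first climbs and then falls, so its length exceeds the difference in height of its endpoints. This contradicts (B2) for the bad bigon $\Delta$.
\end{proof}

\begin{thebibliography}{10}

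\bibitem{AZ}
A.~D. Aleksandrov and V.~A. Zalgaller.
\newblock {\em Intrinsic geometry of surfaces}.
\newblock Translations of Mathematical Monographs, Vol.~15. American Mathematical Society, 1967.

\bibitem{BBI}
D.~Burago, Yu.~Burago, and S.~Ivanov.
\newblock {\em A course in metric geometry}.
\newblock Graduate Studies in Mathematics, Vol.~33. American Mathematical Society, 2001.

\bibitem{CQ}
C.~Chekuri and K.~Quanrud.
\newblock Isolating cuts, (bi-)submodularity, and faster algorithms for connectivity.
\newblock In {\em ICALP 2021}, LIPIcs, Vol.~198, Article~50, 2021.

\bibitem{CHRT}
S.~Chowdhury, H.~Hu, M.~Romney, and A.~Tsou.
\newblock On $\mathrm{CAT}(\kappa)$ surfaces.
\newblock arXiv:2309.13533.

\bibitem{CR}
P.~Creutz and M.~Romney.
\newblock Triangulating metric surfaces.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 125(6):1426--1451, 2022. arXiv:2102.06667.

\bibitem{DJPSY}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis.
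\newblock The complexity of multiterminal cuts.
\newblock {\em SIAM J. Comput.}, 23(4):864--894, 1994.

\bibitem{HI}
G.~Huisken and T.~Ilmanen.
\newblock The inverse mean curvature flow and the Riemannian Penrose inequality.
\newblock {\em J. Differential Geom.}, 59(3):353--437, 2001.

\bibitem{NI}
H.~Nagamochi and T.~Ibaraki.
\newblock Polyhedral structure of submodular and posi-modular systems.
\newblock {\em Discrete Appl. Math.}, 107:165--189, 2000.

\bibitem{NR1}
D.~Ntalampekos and M.~Romney.
\newblock Polyhedral approximation of metric surfaces and applications to uniformization.
\newblock arXiv:2107.07422.

\bibitem{NR2}
D.~Ntalampekos and M.~Romney.
\newblock Polyhedral approximation and uniformization for non-length surfaces.
\newblock arXiv:2206.01128.

\end{thebibliography}

\end{document}
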